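\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\epsilon}
\newcommand{\ffi}{\varphi}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\avg}{\frac1{2\pi}\int_0^{2\pi}}
\newcommand{\ep}{\qquad$\blacksquare$}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{A Many--Electron Adiabatic Invariant for the Magnetized Coulomb Plasma
in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a strongly magnetized electron plasma has an exponentially
accurate adiabatic invariant in the thermodynamic limit, as O'Neil and Hjorth
predicted in the 1980's.

We consider $N$ classical point charges with the exact Coulomb interaction, in a
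neutralizing background and a uniform magnetic field, at any density and any
positive temperature. Let $\omega$ be the dimensionless cyclotron frequency.
Truncating the guiding center series near its least term, we obtain a small
correction of the total cyclotron energy whose time derivative is smaller than
its thermal fluctuations by a factor $C\exp(-g\,\omega^{2/5})$. The constants $C$
and $g>0$ do not depend on $N$. The exponent $2/5$ is the predicted one, and no
truncation of the series gives a larger one.
\end{abstract}

\section{Introduction}

The purpose of this paper is to construct an exponentially accurate constant of
motion for a strongly magnetized electron plasma, with estimates that do not
deteriorate as the number of electrons grows. The large parameter $\omega$ is
the ratio of the classical distance of closest approach to the thermal Larmor
radius. We set $\eps=1/\omega$.

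We choose units in which the electron mass, the electron charge, and $k_BT$ have
size $1$. The electrons move on the torus $\Lambda=\R^3/\ell\,\mathbb{Z}^3$, which
carries a uniform neutralizing background. Their energy is
\[
H\ =\ \frac12\sum_{i=1}^N|v_i|^2+U(x),\qquad U(x)\ =\ \sum_{i<j}G(x_i-x_j),
\]
where $-\Delta G=4\pi(\delta-\ell^{-3})$ and $\int_\Lambda G=0$. The magnetic
field points along the third axis, and the equations of motion are
\begin{equation}\label{newton}
\dot x_i=v_i,\qquad \dot v_i=\omega Jv_i+F_i(x),\qquad F_i=-\nabla_{x_i}U,
\end{equation}
with $J(a_1,a_2,a_3)=(a_2,-a_1,0)$. We split each velocity as
$v_i=v_i^\perp+v_i^\parallel$, across and along the field.

The individual magnetic moments are not conserved, since neighboring electrons
gyrate in resonance. O'Neil \cite{oneil} and O'Neil and Hjorth \cite{oh} argued
that their sum, or equivalently the cyclotron energy
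\[
I\ =\ \frac12\sum_{i=1}^N|v_i^\perp|^2,
\]
is nevertheless an adiabatic invariant. They predicted that it relaxes at a rate
$\exp(-c\,\omega^{2/5})$. The prediction was refined in \cite{glinsky}, tested
experimentally in \cite{beck}, and extended to strongly coupled plasmas in
\cite{dubin}.

The physical picture is as follows. Two electrons that collide with energy $E$
approach to a distance $1/E$, for a time $E^{-3/2}$. Such a collision changes $I$
by about $\exp(-c\,\omega E^{-3/2})$, and it has probability $\E^{-E}$. The
product is largest for $E\simeq\omega^{2/5}$. This argument isolates one
collision. In a large plasma, every electron is acted on by all the others at all
times, through forces that are not absolutely summable, and arbitrarily violent
collisions are always in progress somewhere. To our knowledge, the existence of
the invariant has not been proved in this situation.

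We prove it by the method that Hagedorn and Joye \cite{hj} used for the
Born--Oppenheimer approximation. We separate the two scales, expand in $\eps$,
determine how fast the coefficients grow, and stop the expansion at an
$\eps$--dependent order. As in \cite{hj}, the growth combines factorials from
Cauchy estimates with factors from Gaussian tails, and we control it in a
Hilbert space norm. Here that norm is defined by the Gibbs measure.

\bigskip\noindent{\bf Remarks:}

\smallskip\noindent{\bf 1.}\quad For fixed $N$ and bounded energy, exponential
estimates follow from the work of Neishtadt \cite{neishtadt} and of Benettin,
Galgani, and Giorgilli \cite{bgg}. Their constants deteriorate with $N$. Bambusi
and Giorgilli \cite{bg} treat infinite systems whose total energy is finite.

\smallskip\noindent{\bf 2.}\quad The formulation of adiabatic invariance in the
thermodynamic limit by means of Gibbs averages is due to Carati \cite{carati}.
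The closest earlier theorem is that of Carati and Maiocchi \cite{cm}. They obtain
a stretched exponential with exponent $1/4$ for a Klein--Gordon chain at weak
coupling and low temperature. See \cite{maiocchi,survey} for later results on
chains. The proof in \cite{cm} relies on a lattice, polynomial interactions of
finite range, and the decay of spatial correlations. We have none of these.
Estimates of low order for the plasma are discussed in \cite{czm}.

\smallskip\noindent{\bf 3.}\quad Optimal truncation of adiabatic expansions was
developed by Berry \cite{berry} and Nenciu \cite{nenciu}. Our formal series is
Kruskal's \cite{kruskal}; see also \cite{bs}. We generate it by stroboscopic
averaging \cite{cms}. Lemma \ref{moments} is a version of Thoma's isotropic
averaging \cite{thoma}. What is new is the estimate of the coefficients,
uniformly in $N$, in Sections \ref{est} and \ref{sharp}. We handle the long range
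of the force by Calder\'on--Zygmund theory in $L^p$, with $p$ proportional to the
order of the expansion.

\subsection{Hypotheses}

We fix an arbitrary number $\varrho_0>0$ and assume
\begin{itemize}
\item[{\bf H$_0$}] $N\ge2$,\ \ $\ell\ge10$,\ \ and\ \ $N\le\varrho_0\,\ell^3$.
\end{itemize}
For lower bounds only, we fix $\varrho_1>0$ and also assume
\begin{itemize}
\item[{\bf H$_1$}] $N\ge\varrho_1\ell^3$\ \ and\ \ $\ell\ge2r_1$, where
$r_1=\max\{1,(12/(\pi\varrho_1))^{1/3}\}$.
\end{itemize}
The letters $C$ and $c$ denote positive constants that may change from line to
line. They depend only on $\varrho_0$, and also on $\varrho_1$ where {\bf H$_1$}
is assumed.

\medskip\noindent{\bf Remark:}\quad In our units, the usual coupling parameter of
the plasma is $(4\pi N/3\ell^3)^{1/3}$. Thus {\bf H$_0$} allows every density and
temperature, including those at which the plasma is expected to crystallize.

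\subsection{Summary of the Main Results}

The precise statements are in Section \ref{mr}. Let $\|\cdot\|$ be the $L^2$ norm
for the Gibbs measure. We construct a function $\Phi_*$ that differs from $I$ by
$O(1/\omega)$ per electron and satisfies
\[
\|\Phi_*(t)-\Phi_*(0)\|\ \le\ C\,\sqrt N\,|t|\,\E^{-g\omega^{2/5}}.
\]
Its distance from the functions of $H$ is at least $\sqrt N/2$. It follows that, in
linear response, a difference between the perpendicular and parallel temperatures
survives for times of order $\exp(g\omega^{2/5})$. We also show that the series
diverges at exactly the rate that produces the exponent $2/5$.

\section{The Gibbs State and Classical Dynamics}\label{gibbs}

The function $G$ is bounded below and tends to $+\infty$ at the origin. So, the
sets $\{H\le E\}$ are compact and contain no collisions, and (\ref{newton}) has a
global flow. The flow preserves $H$ and Lebesgue measure, and hence the
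probability measure $d\mu=Z^{-1}\E^{-H}dx\,dv$. We write $\bra f\ket=\int f\,d\mu$
and $\|f\|^2=\bra f^2\ket$. We write $f(t)$ for $f$ composed with the flow. Its
generator is
\[
L=\omega L_0+L_1,\qquad L_0=\sum_iJv_i\cdot\nabla_{v_i},\qquad
L_1=\sum_i\left(v_i\cdot\nabla_{x_i}+F_i\cdot\nabla_{v_i}\right).
\]

Under $\mu$, the velocities are standard Gaussians, independent of the positions.
Let $\bar f$ be the average of $f$ over the velocities. The Gaussian Poincar\'e
inequality gives
\begin{equation}\label{poinc}
\|f-\bar f\|^2\ \le\ \bra\,|\nabla_vf|^2\,\ket .
\end{equation}
On polynomials in $v$ of degree at most $d$, the operator $L_0$ is antisymmetric,
annihilates constants, and has eigenvalues $im$ with $|m|\le d$. For such
polynomials,
\begin{equation}\label{rot}
\|L_0f\|\ \le\ d\,\|f-\bar f\|.
\end{equation}

We use Ewald's decomposition of $G$. Let $\gamma$ be the standard Gaussian density
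on $\R^3$, and let $u=G*\gamma$. Let $w$, $W$, and $\kappa$ be the sums over
$\ell\,\mathbb{Z}^3$ of the translates of
\[
w_0(x)=\frac{\mathrm{erfc}(|x|/\sqrt2)}{|x|},\qquad
W_0(x)=\frac{\E^{-|x|}}{|x|},\qquad\mbox{and}\qquad\frac1{(1+|x|)^{4}},
\]
respectively. The nonzero Fourier modes of $G$ are $4\pi/|k|^2$. By comparing
Fourier coefficients, we find
\begin{equation}\label{ewald}
G\ =\ w+u-2\pi\ell^{-3},\qquad\quad G-G*\frac{W_0}{4\pi}\ =\ W-4\pi\ell^{-3}.
\end{equation}
We measure the local disorder at electron $i$ by
\[
E_i\ =\ 1+|v_i|^2+\sum_{j\ne i}W(x_i-x_j)+\Big|\sum_{j\ne i}\nabla u(x_i-x_j)\Big| .
\]

\begin{lem}\label{moments}
For all $p\ge1$, we have $\bra E_i^p\ket^{1/p}\le Cp$.
\end{lem}

\noindent{\bf Proof:}\quad Given the other positions, $x_i$ has a density
proportional to $\E^{-\phi}$, where $\phi(y)=\sum_{j\ne i}G(y-x_j)$. For any
probability density $\nu$ on $\R^3$, Jensen's inequality gives
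$\E^{-\phi*\nu}\le\E^{-\phi}*\nu$. We integrate over $\Lambda$ and obtain
\[
\left\bra\exp\left(\phi(x_i)-(\phi*\nu)(x_i)\right)\right\ket\ \le\ 1.
\]
For a small universal $c_0>0$, the functions $\nu=W_0/4\pi\mp c_0\,\partial_a\gamma$
are probability densities. By (\ref{ewald}),
\[
\Big\bra\exp\Big(\sum_{j\ne i}W(x_i-x_j)\pm c_0\sum_{j\ne i}\partial_au(x_i-x_j)\Big)\Big\ket
\ \le\ \E^{4\pi\varrho_0}.
\]
Since $W\ge0$, each term of $E_i$ has a bounded exponential moment.\ep

\section{The Guiding Center Expansion in Powers of $\eps$}\label{expand}

We treat the angle of gyration $\theta$ as a variable independent of time. To each
point of phase space we attach a closed loop, parametrized by $\theta$, such that
the dynamics carries loops into loops. The invariant is the action of the loop.

In this section we work with formal series in $\eps$. Their coefficients are
smooth functions on the set of collision--free points of $\R^{6N}$, or operators
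on such functions. We have $(\E^{\theta L_0}f)(x,v)=f(x,\E^{\theta J}v)$, so
$\E^{2\pi L_0}=1$. The operator $L_1^\theta=\E^{\theta L_0}L_1\E^{-\theta L_0}$ is
differentiation along the vector field
\begin{equation}\label{field}
Z^\theta_i(x,v)\ =\ \left(\E^{\theta J}v_i,\ \E^{-\theta J}F_i(x)\right).
\end{equation}

A {\it word of length $k$} is an operator
$L_1^{\theta_1}\cdots L_1^{\theta_k}\,\E^{\theta_0L_0}$. A product of words is a
word, because $\E^{\theta L_0}L_1^{\theta'}=L_1^{\theta+\theta'}\E^{\theta L_0}$.
We say that $\sum\eps^kQ_k$ is {\it majorized} by $\sum\eps^ka_k$ if each $Q_k$ is
an integral of words of length $k$ against a signed measure of total variation at
most $a_k$. A product is majorized by the product of the majorants.

\begin{lem}\label{loops}
There are formal series $S(\theta)=\E^{\theta L_0}+O(\eps)$ and
$R=L_0+\eps R_1+\cdots$ with the following properties.\\
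i)\quad $S(\theta)$ is multiplicative, commutes with $L$, and has period $2\pi$.
Also, $S(0)=1$.\\
ii)\quad $\partial_\theta S=SR$. The coefficients of $R$ are vector fields, and
$R_1=L_1-\avg L_1^\theta\,d\theta$.\\
iii)\quad $S(\theta)$ and $S(\theta)(R-L_0)$ are majorized by $\sum C^{k+1}\eps^k$,
uniformly in $\theta$.
\end{lem}

\noindent{\bf Proof:}\quad Consider composition with the time $\theta$ flow of
$\eps L=L_0+\eps L_1$. Its Taylor series in $\eps$ is the Dyson series
\[
T(\theta)\ =\ \sum_{k\ge0}\eps^k\int_{0<\theta_1<\cdots<\theta_k<\theta}
L_1^{\theta_1}\cdots L_1^{\theta_k}\,d\theta_1\cdots d\theta_k\ \E^{\theta L_0}.
\]
The $T(\theta)$ form a group of multiplicative maps that commute with $L$. Since
$M=T(2\pi)=1+O(\eps)$, we may define $K=\frac1{2\pi}\log M$. It commutes with
$T(\theta)$ and $L$. At each order in $\eps$, the identity
$\E^{sK}(ff')=(\E^{sK}f)(\E^{sK}f')$ is polynomial in $s$. It holds for
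$s\in2\pi\mathbb{Z}$, and therefore for all $s$. So, the coefficients of $K$ are
derivations, {\it i.e.}, vector fields. We set
\[
S(\theta)=T(\theta)\,\E^{-\theta K},\qquad R=L_0+\eps L_1-K .
\]
Then i) and ii) hold. For $0\le\theta\le2\pi$, $T(\theta)$ is majorized by
$\E^{2\pi\eps}$. Hence $K$ is majorized by $-\frac1{2\pi}\log(2-\E^{2\pi\eps})$, and
$S(\theta)$ by $\E^{2\pi\eps}/(2-\E^{2\pi\eps})$. These functions are analytic at
$\eps=0$, which proves iii).\ep

\medskip
We apply $S(\theta)$ to the coordinate functions, and write
\[
X_i=S(\theta)x_i=x_i+\eps Y_i,\qquad V_i=S(\theta)v_i .
\]
A prime denotes $\partial_\theta$. Since $L_0x_i=0$, we have
$\eps Y_i'=S(\theta)(R-L_0)x_i$. We define
\begin{equation}\label{defphi}
\ffi_i\ =\ \avg\left(V_i-\tfrac12JY_i\right)\cdot Y_i'\ d\theta
\ =\ \sum_{k\ge0}\eps^k\ffi_{k,i},\qquad\Phi_k=\sum_i\ffi_{k,i}.
\end{equation}
The coefficients of $\eps^m$ in $V_i$ are integrals of words of length $m$ applied
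to $v_i$. Those in $Y_i$ and $Y_i'$ are integrals of words of length $m+1$ applied to
$x_i$. Thus, $\ffi_{k,i}$ is periodic in $x$, and it is a polynomial in $v$ of
degree at most $k+2$.

\begin{lem}\label{recursion}
We have $\ffi_{0,i}=\frac12|v_i^\perp|^2$, and $L_0\Phi_{k+1}+L_1\Phi_k=0$ for all
$k\ge0$.
\end{lem}

\noindent{\bf Proof:}\quad At order $0$,
\begin{equation}\label{zero}
V_i=\E^{\theta J}v_i,\qquad Y_i'=\E^{\theta J}v_i^\perp,\qquad
JY_i=(\E^{\theta J}-1)\,v_i^\perp .
\end{equation}
This gives the first statement. Since $Y_i'$ has mean zero,
\[
\Phi\ \equiv\ \sum_k\eps^k\Phi_k\ =\
\omega\,\avg\sum_i\left(V_i-\tfrac\omega2JX_i\right)\cdot X_i'\ d\theta .
\]
By Lemma \ref{loops}, $LX_i=V_i$ and $LV_i=\omega JV_i+SF_i$. Therefore,
\[
L\Phi\ =\ \omega\,\avg\sum_i\Big[\,SF_i\cdot X_i'+V_i\cdot V_i'
+\tfrac\omega2\left(JV_i\cdot X_i'-JX_i\cdot V_i'\right)\Big]\,d\theta .
\]
We have $\sum_iSF_i\cdot X_i'=S\sum_iF_i\cdot Rx_i=-SRU=-(SU)'$. Since $J$ is
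antisymmetric, the expression in parentheses is $-(JX_i\cdot V_i)'$. The integrand
is thus the derivative of a periodic function, and $L\Phi=0$.\ep

\section{The Main Result}\label{mr}

For $n\ge1$, we define $\Phi^{(n)}=\sum_{k=0}^n\eps^k\Phi_k$ and
$\ffi_i^{(n)}=\sum_{k=0}^n\eps^k\ffi_{k,i}$.

\begin{thm}\label{main}
Assume {\bf H$_0$}. There exists $g_0>0$, depending only on $\varrho_0$, such that
the following holds for $0<g\le g_0$ and $\omega\ge g^{-5/2}$. Let
$n=\lfloor g\,\omega^{2/5}\rfloor$ and $\Phi_*=\Phi^{(n)}$. Then
\begin{equation}\label{close}
\left\|\ffi_i^{(n)}-\tfrac12|v_i^\perp|^2\right\|\le\frac C\omega\quad\mbox{for each }i,
\qquad\bra\,|\nabla_v(\Phi_*-I)|^2\,\ket\le\frac{CN}{\omega^2},
\end{equation}
and, for all $t\in\R$,
\begin{equation}\label{slow}
\|\Phi_*(t)-\Phi_*\|\ \le\ C\,\sqrt N\ |t|\ \E^{-g\omega^{2/5}}.
\end{equation}
\end{thm}

To interpret this, we introduce the temperature anisotropy
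\[
A\ =\ \sum_i\left(\tfrac12|v_i^\perp|^2-|v_i^\parallel|^2\right).
\]
It is a traceless quadratic form in $v$, so it is orthogonal to every function of
$x$ and $|v|$, and in particular to every function of $H$.

\begin{cor}\label{response}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{resp}
\left|\,\frac1N\,\bra A\,\Phi_*(t)\ket-1\,\right|\ \le\
\frac C\omega+C\,|t|\,\E^{-g\omega^{2/5}}.
\end{equation}
If $\omega\ge C$ and $f(H)\in L^2(\mu)$, then $\Psi=\Phi_*-f(H)$ satisfies
\[
\|\Psi\|^2\ge\frac N4\qquad\mbox{and}\qquad
\bra\Psi(t)\,\Psi\ket\ \ge\ \left(1-C\,t^2\,\E^{-2g\omega^{2/5}}\right)\|\Psi\|^2 .
\]
\end{cor}

The ensemble proportional to $\E^{hA}\mu$ has temperatures $T_\perp=1/(1-h)$ and
$T_\parallel=1/(1+2h)$, and $\bra A\,\Phi_*(t)\ket$ is the linear response of
$\Phi_*(t)$ to $h$. The same quantity equals $\bra A(-t)\,\Phi_*\ket$, which is the
linear response of the kinetic temperature difference when $\mu$ is perturbed by
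$\Phi_*$. Equipartition would replace it by $0$. By (\ref{resp}), it stays near its
initial value for exponentially long times.

Our second theorem shows that the exponent cannot be improved by another choice
of $n$.

\begin{thm}\label{lower}
Assume {\bf H$_0$} and {\bf H$_1$}. For all $n\ge1$ and $\omega>0$,
\[
\|L\Phi^{(n)}\|\ \ge\ \sqrt N\,\left(c\,\eps\,n^{5/2}\right)^n\ \ge\
\sqrt N\ \E^{-C\omega^{2/5}}.
\]
\end{thm}

\noindent{\bf Remark:}\quad As in \cite{cm}, the theorems concern the corrected
invariant and the equilibrium measure. By (\ref{poinc}) and (\ref{close}),
$\Phi_*-I$ is a function of the positions plus a term of norm $O(\sqrt N/\omega)$.
To pass to the autocorrelation of $I$ itself, one would have to bound the variance
of that function. This is a question about static correlations, which we do not
address. Nor do we treat states macroscopically far from equilibrium, compute the
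best $g$, or prove that relaxation eventually occurs.

\medskip
The plan of the proof of Theorem \ref{main} is to show that
$\|L\Phi^{(n)}\|\le\sqrt N\,(C\eps\,n^{5/2})^n$ for every $n$, and then to choose
$n$ so that the quantity in parentheses is at most $1/\E$.

\section{Analyticity Properties}\label{AP}

Let $x\in\R^3\setminus\{0\}$, and let $\zeta\in\mathbb{C}^3$ satisfy
$|\zeta|\le c\min\{1,|x|\}$, with $c$ small. Then $r=\sqrt{(x+\zeta)\cdot(x+\zeta)}$
is analytic in $\zeta$ and differs from $|x|$ by at most $\frac1{10}\min\{1,|x|\}$.
Since $|\mathrm{erfc}\,s|\le\E^{(\mathrm{Im}\,s)^2}\mathrm{erfc}(\mathrm{Re}\,s)$, we
have $|w_0(x+\zeta)|\le CW_0(x)$. Moreover, $1/\min\{1,|x|\}\le C(1+W_0(x))$. We
apply Cauchy's estimate and sum over the translates to obtain
\begin{equation}\label{wbound}
|\nabla^mw|\ \le\ C^{m+1}\,m!\ W\,(1+W)^m,\qquad m\ge0.
\end{equation}

The function $u_0=|x|^{-1}-w_0$ is entire. By treating $|x|\le1$ and $|x|\ge1$
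separately, we see that $|\nabla^mu_0|\le C^mm!\,(1+|x|)^{-4}$ for $m\ge3$. For such
$m$, the sum of the translates of $\nabla^mu_0$ has the same Fourier coefficients as
$\nabla^mu$. Thus,
\begin{equation}\label{ubound}
|\nabla^mu|\ \le\ C^m\,m!\ \kappa,\qquad m\ge3.
\end{equation}
We note that $\int_\Lambda\kappa\le C$, $\kappa\le C$, and
$\kappa(x+y)\le(1+|y|)^4\kappa(x)$. The Fourier series of $u$ shows that $\nabla u$
and $\nabla^2u$ are bounded uniformly in $\ell$. They are not integrable uniformly
in $\ell$, and they require separate arguments.

Finally, $G-|x|^{-1}$ is the sum of $w-w_0$, $u$, $-u_0$, and a constant. So,
\begin{equation}\label{regular}
\left|\nabla^m\left(G(x)-|x|^{-1}\right)\right|\ \le\ C^m\,m!\qquad
\mbox{for }|x|\le1,\ m\ge1.
\end{equation}

\section{Structure and Estimates of the $\Phi_k$}\label{est}

Theorem \ref{main} rests on the following estimate.

\begin{prop}\label{mainprop}
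There exists $C_0$, depending only on $\varrho_0$, such that for all $k\ge1$,
\[
\|\ffi_{k,i}\|\ \le\ \left(C_0\,k^{5/2}\right)^k,\qquad\quad
\bra\,|\nabla_v\Phi_k|^2\,\ket\ \le\ N\left(C_0\,k^{5/2}\right)^{2k}.
\]
\end{prop}

\noindent{\bf Remark:}\quad One factor $k^k$ counts the terms produced by
repeated differentiation. A factor $k^{k/2}$ comes from the Maxwellian tail, and
another $k^k$ from pairs at distance $1/k$.

\subsection{The Toolbox}

For a family $\xi=(\xi_i)_{i\le N}$ of measurable functions on phase space, we set
\[
\|\xi\|_p\ =\ \Big(\frac1N\sum_i\bra|\xi_i|^p\ket\Big)^{1/p}.
\]
We fix $P\ge2$ and write $[\xi]_a=\|\xi\|_{P/a}$ for $0\le a\le P$, with $[\xi]_0$
the supremum norm. These are $L^p$ norms on a probability space. So, $[\xi]_a$ is
nonincreasing in $a$, and H\"older's inequality and Lemma \ref{moments} read
\begin{equation}\label{holder}
[\xi\eta]_{a+b}\le[\xi]_a\,[\eta]_b,\qquad\quad[E]_1\le CP.
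\end{equation}
The index $a$ records how much integrability has been spent. No constant below
depends on $P$. The next two lemmas are proved in Section \ref{techie}. In the
first, each sum denotes the family obtained as $i$ varies.

\begin{lem}\label{sums}
If $a+2\le P$, then
\begin{align}
\Big[\sum_{j\ne i}W(x_i-x_j)\,\xi_j\Big]_{a+2}&\ \le\ C\,P\,[\xi]_a,\label{near}\\
\Big[\sum_j\kappa(x_i-x_j)\,\xi_j\Big]_{a+2}&\ \le\ C\,P^2\,[\xi]_a,\label{far}\\
\Big[\sum_j\nabla^2u(x_i-x_j)\,\xi_j\Big]_{a+2}&\ \le\ C\,P^3\,[\xi]_a.\label{cz}
\end{align}
\end{lem}

When $\xi_i=(\xi_i^x,\xi_i^v)\in\R^6$ is a tangent vector to the phase space of
electron $i$, we always use the norm
\[
|\xi_i|\ =\ P\,|\xi_i^x|+P^{-1/2}\,|\xi_i^v| .
\]
It is adapted to a collision of energy $P$. We write $D^m$ for the $m$--th derivative
with respect to all the variables $z=(x,v)$. Its arguments are evaluated at the
same point and are not differentiated.

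\begin{lem}\label{derivs}
Suppose $m\ge0$ and $a=a_1+\dots+a_m+m+3\le P$. Then the field (\ref{field})
satisfies
\[
\left[D^mZ^\theta(\xi^1,\dots,\xi^m)\right]_a\ \le\
C^{m+1}\,m!\ P^{3/2}\ \prod_{b=1}^m[\xi^b]_{a_b}.
\]
\end{lem}

\subsection{Counting the Terms in a Word}

\begin{lem}\label{words}
Let $Q$ be a word of length $k\ge1$, and let $Qz$ be the family $(Qx_i,Qv_i)$. If
$a+4k\le P$, then
\[
[Qz]_{4k}\ \le\ C^k\,k!\,P^{3k/2},\qquad\quad
[D(Qz)\,\xi]_{a+4k}\ \le\ C^k\,k!\,P^{3k/2}\,[\xi]_a .
\]
\end{lem}

\noindent{\bf Proof:}\quad The factor $\E^{\theta_0L_0}$ only rotates the velocity
components of the result, so we may take $Q=L_1^{\theta_1}\cdots L_1^{\theta_k}$.
We have $L_1^{\theta_k}z=Z^{\theta_k}$. By Leibniz's rule and induction, $Qz$ is a
sum over the trees on $\{1,\dots,k\}$ with root $k$ in which every other vertex has
a parent with a larger label. The value of a vertex $b$ with $m_b$ children is
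$D^{m_b}Z^{\theta_b}$, applied to the values of its children. A tree contributes the
value of its root. For $D(Qz)\,\xi$, we attach one more leaf, with value $\xi$, in
all possible ways.

We apply Lemma \ref{derivs} at each of the vertices $1,\dots,k$, starting from the
leaves. Since $\sum m_b\le k$, the index rises in total by at most
$\sum(m_b+3)\le4k$. A tree contributes at most $C^{2k}P^{3k/2}\prod m_b!$, times
$[\xi]_a$ in the second case.

Attaching a leaf in all possible ways to a tree with $j$ vertices multiplies the
weight $\prod m_b!$ by $\sum(m_b+1)=2j-1$. The total weight is therefore at most
$1\cdot3\cdots(2k-1)\le2^kk!$.\ep

\subsection{Proof of Proposition \ref{mainprop}}

We choose $P=8(k+2)$. For $0\le m\le k$, let $B^{(m)}$ be the coefficient of
$\eps^m$ in any one of $V$, $Y$, and $Y'$. We claim that, for $a\le P/2$,
\begin{equation}\label{coeff}
[B^{(m)}]_{4m+4}\le\beta_m,\qquad[DB^{(m)}\xi]_{a+4m+4}\le\beta_m\,[\xi]_a,\qquad
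\beta_m=C^{m+1}\,m!\,P^{(3m+1)/2}.
\end{equation}
For $V$ with $m=0$, this follows from (\ref{zero}) and (\ref{holder}). In the
other cases we use Lemma \ref{loops} iii) and Lemma \ref{words}. For $V$ the words
have length $m$, and $|Qv_i|\le P^{1/2}|Qz_i|$. For $Y$ and $Y'$ they have length
$m+1$, and $|Qx_i|\le P^{-1}|Qz_i|$. The same inequalities hold for the derivatives.

By (\ref{defphi}), $\ffi_k$ is an average of at most $2(k+1)$ products
$B^{(m)}\cdot\tilde B^{(k-m)}$. Their indices add up to $4k+8=P/2$, and
$\beta_m\beta_{k-m}\le C^{k+2}k!\,P^{3k/2+1}$. Since $P\le24k$, (\ref{holder}) and
(\ref{coeff}) give
\[
\|\ffi_k\|_2\ \le\ (C_0k^{5/2})^k,\qquad\quad
\|D\ffi_k\,\xi\|_1\ \le\ (C_0k^{5/2})^k\,\|\xi\|_2 .
\]
The first inequality is the first assertion, by the symmetry of the construction
under permutations. In the second, we take $\xi_i=(0,\eta_i)$. Then
$\|\xi\|_2\le\|\eta\|_2$, and
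\[
\frac1N\,\Big|\sum_i\bra\nabla_{v_i}\Phi_k\cdot\eta_i\ket\Big|\ \le\
\|D\ffi_k\,\xi\|_1\ \le\ (C_0k^{5/2})^k\,\|\eta\|_2 .
\]
As $\eta$ is arbitrary, the second assertion follows by duality.\ep

\section{Exponential Error Bounds}

\subsection{The Explicit Error Term}

Because $\mu$ is invariant, every smooth $f$ satisfies
\begin{equation}\label{duhamel}
\|f(t)-f\|\ =\ \Big\|\int_0^t(Lf)(s)\,ds\Big\|\ \le\ |t|\,\|Lf\|.
\end{equation}
By Lemma \ref{recursion}, all but one of the terms in $L\Phi^{(n)}$ cancel:
\begin{equation}\label{error}
L\Phi^{(n)}\ =\ \eps^n\,L_1\Phi_n\ =\ -\,\eps^n\,L_0\Phi_{n+1}.
\end{equation}
The polynomial $\Phi_{n+1}$ has degree at most $n+3$. So, (\ref{rot}),
(\ref{poinc}), and Proposition \ref{mainprop} give, for $n\ge1$ and some
$C_1\ge C_0$,
\begin{equation}\label{growth}
\|L\Phi^{(n)}\|\ \le\ \eps^n\,(n+3)\,\sqrt N\,\left(C_0(n+1)^{5/2}\right)^{n+1}
\ \le\ \sqrt N\,\left(C_1\,\eps\,n^{5/2}\right)^n .
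\end{equation}
The factor $\sqrt N$ comes from the independence of the velocities alone. This is
why no information about spatial correlations is needed.

\subsection{Optimal Truncation}

{\bf Proof of Theorem \ref{main}:}\quad We set $g_0=(\E\,C_1)^{-2/5}$. Then $n\ge1$
and $C_1\eps\,n^{5/2}\le1/\E$. By (\ref{growth}),
\[
\|L\Phi_*\|\ \le\ \sqrt N\,\E^{-n}\ \le\ \sqrt N\,\E^{1-g\omega^{2/5}},
\]
and (\ref{slow}) follows from (\ref{duhamel}). Moreover,
\[
\sum_{k=1}^n\left(C_0\,\eps\,k^{5/2}\right)^k\ \le\
C_0\,\eps\sum_{k\ge1}k^{5/2}\,\E^{1-k}\ \le\ C\,\eps .
\]
With Proposition \ref{mainprop}, this proves (\ref{close}).\ep

\medskip\noindent{\bf Proof of Corollary \ref{response}:}\quad Gaussian integration
gives $\bar A=0$, $\|A\|^2=3N$, and $\bra AI\ket=N$. By (\ref{poinc}) and
(\ref{close}), $|\bra A\,(\Phi_*-I)\ket|\le CN/\omega$. This and (\ref{slow}) prove
(\ref{resp}). Since $A$ is orthogonal to $f(H)$, we have
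$\|\Psi\|\ge\bra A\,\Phi_*\ket/\|A\|\ge\sqrt N/2$ for large $\omega$. Finally,
$\bra\Psi(t)\Psi\ket=\|\Psi\|^2-\frac12\|\Phi_*(t)-\Phi_*\|^2$.\ep

\section{Sharpness of the Exponent}\label{sharp}

We now assume {\bf H$_1$} also, and prove Theorem \ref{lower}. We first isolate a
part of the error (\ref{error}) that involves one pair of electrons at a time.

\begin{lem}\label{top}
For $n\ge1$,
\[
\|L_1\Phi_n\|^2\ \ge\ n!\ \sum_{i\ne j}
\left\bra\,|\partial_3^n\nabla_\perp G(x_i-x_j)|^2\,\right\ket .
\]
\end{lem}

\noindent{\bf Proof:}\quad We replace $F$ by $\lambda F$ in Section \ref{expand}.
The streaming part of $L_1^\theta$ raises the degree in $v$ by one, and the force
part lowers it by one. So, the coefficient of $\lambda^j$ in $\Phi_k$ is homogeneous
of degree $k+2-2j$.

When $\lambda=0$, we have $Mv_i=v_i$ and $Mx_i=x_i+2\pi\eps\,v_i^\parallel$. Hence
$Kv_i=0$ and $Kx_i=\eps\,v_i^\parallel$, the formulas (\ref{zero}) are exact, and
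$\Phi=I$. Thus, for $k\ge1$, $\Phi_k$ has degree at most $k$, and its part of degree
$k$ is the coefficient $\Psi_k$ of $\lambda$. Lemma \ref{recursion} gives
\[
L_0\Psi_1=-\sum_iv_i^\perp\cdot F_i,\qquad\quad
L_0\Psi_{k+1}=-(v\cdot\nabla_x)\,\Psi_k .
\]
If all $v_i^\perp$ vanish, then $V_i=v_i^\parallel+O(\lambda)$ and $Y_i=O(\lambda)$.
Since $Y_i'$ has mean zero, (\ref{defphi}) is then $O(\lambda^2)$. So, $\Psi_k$ has no
part of degree $0$ in $v^\perp$.

Let $\Xi_k$ be the part of $\Psi_k$ that is linear in $v^\perp$, and let
$\mathcal D=\sum_jv_j^\parallel\cdot\nabla_{x_j}$. On functions linear in $v^\perp$,
we have $L_0^2=-1$. The recursion therefore yields
$\Xi_1=L_0\sum_iv_i^\perp\cdot F_i$ and $\Xi_{k+1}=L_0\mathcal D\,\Xi_k$. It follows
that $L_1\Phi_n$ has degree at most $n+1$, and that its terms of degree $n+1$ which
are linear in $v^\perp$ sum to
\[
\mathcal D\,\Xi_n\ =\ \sum_iJ^nv_i\cdot\mathcal D^nF_i .
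\]
For $i\ne j$, the two coefficients of the monomials $v_{i,a}\,v_{j,3}^n$, $a=1,2$,
form a vector of length $|\partial_3^n\nabla_\perp G(x_i-x_j)|$. These monomials have
top degree. So, their coefficients are also those of the Hermite polynomials
$v_{i,a}\,\mathrm{He}_n(v_{j,3})$, which are orthogonal and have squared norm $n!$.
Bessel's inequality in the velocities completes the proof.\ep

\medskip
Next we need to know that close pairs occur. Let $\rho(y)$ be the sum over $i\ne j$
of the probability densities of $x_i-x_j$. The following lemma is proved in
Section \ref{techie}.

\begin{lem}\label{pairs}
There exists $r_0\in(0,1)$, depending only on $\varrho_0$ and $\varrho_1$, such that
$\rho(y)\ge c\,N\,\E^{-1/|y|}$ for $0<|y|\le r_0$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{lower}:}\quad Let $\mathsf P_n$ be the Legendre
polynomials, and let $\vartheta$ be the polar angle of $y$. Then
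$\partial_3^n|y|^{-1}=(-1)^nn!\,|y|^{-n-1}\mathsf P_n(\cos\vartheta)$. The identity
$\mathsf P_{n+1}'(s)=(n+1)\mathsf P_n(s)+s\,\mathsf P_n'(s)$ gives
\[
\left|\partial_3^n\nabla_\perp|y|^{-1}\right|\ =\
n!\ |y|^{-n-2}\,\left|\sin\vartheta\ \mathsf P_{n+1}'(\cos\vartheta)\right| .
\]
Also, $\int_{-1}^1(1-s^2)\,\mathsf P_{n+1}'(s)^2\,ds=2(n+1)(n+2)/(2n+3)\ge1$. So, the
$L^2$ norm of this function on the shell $r\le|y|\le2r$ is at least
$c\,n!\,(2r)^{-n-2}r^{3/2}$. By (\ref{regular}), replacing $|y|^{-1}$ by $G$ changes
the norm by at most $C^nn!\,r^{3/2}$.

We take $r=\sigma/n$, where $\sigma\le r_0/2$ is so small that this change is at
most half of the main term for all $n\ge1$. Lemmas \ref{top} and \ref{pairs} give
\[
\|L_1\Phi_n\|^2\ \ge\ c\,N\,\E^{-n/\sigma}\,(n!)^3\,(2r)^{-2n-4}\,r^3\ \ge\
N\left(c\,n^{5/2}\right)^{2n}.
\]
With (\ref{error}), this is the first inequality of the theorem. The minimum of
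$(c\,\eps\,s^{5/2})^s$ over $s>0$ is $\exp\left(-\frac5{2\E}(c\,\eps)^{-2/5}\right)$,
which gives the second.\ep

\section{Technicalities}\label{techie}

It remains to prove Lemmas \ref{sums}, \ref{derivs}, and \ref{pairs}. We use one
result from harmonic analysis. For $1<q<\infty$ and $1/q+1/q'=1$, the Fourier
multiplier $k_ak_b/|k|^2$, set equal to $0$ at $k=0$, has norm at most
$C\max\{q,q'\}$ on $L^q(\Lambda)$. This is the Calder\'on--Zygmund theorem
\cite[Ch.~II]{stein}, transferred to the torus \cite[Ch.~VII]{sw}. By scaling, the
norm does not depend on $\ell$.

\medskip\noindent{\bf Proof of Lemma \ref{sums}:}\quad Let $q=P/(a+1)$. Since
$a+2\le P$, we have $q\le P$ and $q'\le P$. We write $W_{ij}=W(x_i-x_j)$. Because
$\sum_{j\ne i}W_{ij}\le E_i$, H\"older's inequality gives, at each point of phase
space,
\[
\sum_iE_i^{1-q}\Big(\sum_{j\ne i}W_{ij}|\xi_j|\Big)^q\ \le\
\sum_{i\ne j}W_{ij}|\xi_j|^q\ \le\ \sum_jE_j|\xi_j|^q .
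\]
Let $\eta_i=\sum_{j\ne i}W_{ij}\xi_j$. We have shown that
$[E^{-1/q'}\eta]_{a+1}\le[E^{1/q}\xi]_{a+1}$. Two applications of (\ref{holder}) give
$[\eta]_{a+2}\le[E]_1^{1/q'}[E]_1^{1/q}[\xi]_a$. This proves (\ref{near}).

Let $\chi$ be the uniform probability density on the ball of radius $1/2$, and set
$d(y)=\sum_j\chi(y-x_j)$. If $\chi(y-x_j)\ne0$, every electron counted in $d(y)$ is
within distance $1$ of $x_j$, and so $d(y)\le CE_j$. By H\"older's inequality,
\begin{align*}
\int_\Lambda\Big|\sum_j\chi(y-x_j)\,\xi_j\Big|^q\,dy&\ \le\
\int_\Lambda d(y)^{q-1}\sum_j\chi(y-x_j)\,|\xi_j|^q\,dy\ \le\ \sum_j|CE_j\xi_j|^q,\\
\sum_i\left|E_i^{-1}(\chi*f)(x_i)\right|^q&\ \le\
\int_\Lambda|f(y)|^q\sum_i\frac{\chi(y-x_i)}{E_i}\,dy\ \le\ C\int_\Lambda|f|^q .
\end{align*}
Suppose convolution with $\mathcal K$ has norm $\tau$ on $L^q(\Lambda)$, and let
$\eta_i=\sum_j(\chi*\mathcal K*\chi)(x_i-x_j)\,\xi_j$. The last two inequalities give
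$[E^{-1}\eta]_{a+1}\le C\tau\,[E\xi]_{a+1}$. By (\ref{holder}),
\begin{equation}\label{smear}
[\eta]_{a+2}\ \le\ C\,\tau\,P^2\,[\xi]_a .
\end{equation}
For $\mathcal K=\kappa$, we have $\tau\le C$ and $\kappa\le C\,\chi*\kappa*\chi$. This
proves (\ref{far}). If $\mathcal K$ is an entry of $\nabla^2u$, its multiplier is
$-4\pi\,\E^{-|k|^2/2}k_ak_b/|k|^2$, so $\tau\le CP$. By (\ref{ubound}),
$|\mathcal K-\chi*\mathcal K*\chi|\le C\kappa$. Thus, (\ref{cz}) follows from
(\ref{smear}) and (\ref{far}).\ep

\medskip\noindent{\bf Proof of Lemma \ref{derivs}:}\quad The position component of
$Z^\theta$ is $\E^{\theta J}v$. It contributes $P\,[v]_a\le CP^{3/2}$ if $m=0$, at most
$P^{3/2}[\xi^1]_{a_1}$ if $m=1$, and nothing if $m\ge2$.

The velocity component depends only on $x$. Let $\eta^b$ be the position component
of $\xi^b$, so that $[\eta^b]_{a_b}\le P^{-1}[\xi^b]_{a_b}$. In view of the weight
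$P^{-1/2}$, it is enough to prove, with Euclidean norms,
\begin{equation}\label{force}
\left[D^mF(\eta^1,\dots,\eta^m)\right]_a\ \le\
C^{m+1}\,m!\ P^{m+2}\,\prod_b[\eta^b]_{a_b}.
\end{equation}
For $m=0$, this holds because (\ref{wbound}) gives $|F_i|\le CE_i^2$. For $m\ge1$,
\[
D^mF_i(\eta^1,\dots,\eta^m)\ =\ -\sum_{j\ne i}\nabla^{m+1}(w+u)(x_i-x_j)
\left(\eta^1_i-\eta^1_j,\dots,\eta^m_i-\eta^m_j\right).
\]
In the part involving $u$, we may add the term $j=i$, which is zero. We then expand
the arguments into $2^m$ terms. In each term, let $\eta'_i$ be the product of the
lengths of the vectors with index $i$, and $\eta''_j$ the product for index $j$. Empty
products equal $1$.

By (\ref{wbound}) and $1+W_{ij}\le E_i$, a term involving $w$ is bounded by
\[
C^{m+2}\,(m+1)!\ E_i^{m+1}\,\eta_i'\,\sum_{j\ne i}W_{ij}\,\eta_j''.
\]
By (\ref{holder}) and (\ref{near}), this raises the index by $(m+1)+2$ and costs
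$(CP)^{m+2}$, as (\ref{force}) requires. For the terms involving $u$ with $m\ge2$, we
use (\ref{ubound}) and (\ref{far}), which cost $P^2$. For $m=1$, these terms are
\[
-\Big(\sum_j\nabla^2u(x_i-x_j)\Big)\,\eta_i^1\ +\ \sum_j\nabla^2u(x_i-x_j)\,\eta_j^1 .
\]
We apply (\ref{cz}) to the family $1$ and to $\eta^1$. The cost is $P^3=P^{m+2}$.\ep

\medskip\noindent{\bf Proof of Lemma \ref{pairs}:}\quad Call an electron isolated if
there is no other electron within distance $r_1$. The balls of radius $r_1/2$ around
the isolated electrons are disjoint. By {\bf H$_1$}, there are at most $N/2$ of them.
So, electron $j$ is not isolated with probability at least $1/2$.

Let $o_j$ be the oscillation of $\sum_lu(\cdot-x_l)$ on the ball of radius $r_1$
around $x_j$. By Taylor's formula, $\nabla u(0)=0$, and (\ref{ubound}),
\[
o_j\ \le\ C\Big(E_j+\Big|\sum_l\nabla^2u(x_j-x_l)\Big|+\sum_l\kappa(x_j-x_l)\Big).
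\]
Lemma \ref{moments}, and Lemma \ref{sums} with $P=2$ and $\xi=1$, show that
$\bra o_j\ket\le C$. Hence, $E_j+o_j\le C_2$ with probability at least $3/4$, for some
constant $C_2$.

For $i\ne j$, let $\mathcal E_{ij}$ be the event that
$\sum_{l\ne i,j}W_{jl}\le C_3$ and that $\sum_{l\ne i,j}u(\cdot-x_l)$ oscillates by at
most $C_3$ on the same ball. It does not depend on $x_i$. Since $\nabla u$ is bounded,
it contains the event $E_j+o_j\le C_2$ if $C_3$ is large enough. Therefore,
\begin{equation}\label{quarter}
\sum_{i\ne j}\mu\left(\mathcal E_{ij}\cap\{|x_i-x_j|\le r_1\}\right)\ \ge\ \frac14
\qquad\mbox{for each fixed }j.
\end{equation}

On $\mathcal E_{ij}$, every $x_l$ with $l\ne i,j$ is at distance at least $2r_0$ from
$x_j$, for some $r_0\le1/2$ that depends only on $C_3$. For $|y|\le r_0$, it follows
that $w(x_j+y-x_l)\le CW_{jl}$. Also, $w(y)\le1/|y|+C$ and $w\ge0$. So, moving $x_i$
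from any point within distance $r_1$ of $x_j$ to the point $x_j+y$ raises $U$ by at
most $1/|y|+C$. We average over the starting point and integrate over the other
electrons. The density of $x_i-x_j$ at $y$ is then at least
$c\,\E^{-1/|y|}\,\mu(\mathcal E_{ij}\cap\{|x_i-x_j|\le r_1\})$. We sum over $i$, use
(\ref{quarter}), and sum over $j$.\ep

\end{document}
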